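\documentclass[11pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\newcommand\define[1]{\emph{#1}}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\renewcommand\SS{\mathbb S}
\newcommand\SO{\mathrm{SO}}
\newcommand\UU{\mathrm{U}}
\newcommand\id{\mathrm{id}}
\renewcommand\H{\mathrm H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\LB}{LB}
\DeclareMathOperator{\qloc}{QLoc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\title[Bundles without a homotopy Frobenius structure]{Bundles of odd-dimensional manifolds need not admit any properadic homotopy Frobenius algebra structure}
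\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd proved that Poincar\'e duality on the real line does not lift to a quasilocal action of a cofibrant resolution of the Frobenius properad. We show that for families of manifolds of higher odd dimension the locality hypothesis can be dropped altogether. For every odd $d\geq 3$ we construct a smooth bundle of closed $d$-manifolds whose wedge product is not part of any fibrewise homotopy Frobenius structure inducing Poincar\'e duality. No such bundle exists when $d$ is even or $d=1$. We also determine which families admit a quasilocal structure: all of them when $d$ is even, and when $d=2k+1$ exactly those whose vertical Pontryagin class $p_k$ vanishes. The theorem about the line is the case $p_0=1$.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a closed oriented $d$-manifold is a commutative Frobenius algebra. Its multiplication comes from the wedge product of forms, and its comultiplication is the Gysin map of the diagonal. One would like to complete the wedge product to a Frobenius structure on forms, with the relations holding up to coherent homotopy in every genus. Call such a completion a \define{Frobenius lift}.

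Johnson-Freyd showed that on the line \cite{JF13} and on the circle \cite{JF16} there is no \emph{quasilocal} lift, meaning one whose operations are all supported near the diagonal, although the genus-zero part of such a lift exists on every oriented manifold \cite{JF14}. The locality hypothesis is essential to his theorem. The circle has a nonlocal lift, obtained by projecting to constant forms, and this lift makes sense on every circle bundle. In higher dimensions the known results are positive. Lambrechts and Stanley \cite{LS} construct strict Frobenius models of simply connected closed manifolds, without naturality. Naef and Willwacher \cite{NW} construct homotopy involutive Frobenius structures for parallelized manifolds of dimension $d\geq2$, natural for framed embeddings.

One might therefore hope that locality is too much to ask, and that a lift natural in diffeomorphisms always exists. Such a lift would apply fibrewise to any smooth bundle $X\to B$, giving $\Omega(B)$-linear operations on $\Omega(X)$. Our main result, Theorem~\ref{thm.main}, settles the fibrewise question in every dimension:
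\begin{quote}
\emph{Every smooth bundle of closed oriented $d$-manifolds has a Frobenius lift if and only if $d$ is even or $d=1$.}
\end{quote}
No condition is placed on the supports of the operations. The counterexamples are explicit, their bases are simply connected, and for $d\geq5$ so can their fibres be.

The proof goes through a complete solution of the quasilocal problem. Let $V$ be the vertical tangent bundle of a family of oriented $d$-manifolds, compact or not. Theorem~\ref{thm.local} says:
\begin{quote}
\emph{A quasilocal Frobenius lift exists if and only if $d$ is even, or $d=2k+1$ and $p_k(V)=0$ in real cohomology.}
\end{quote}
Since $p_0=1$, this contains the theorem of \cite{JF13}, which we use to see that one universal constant is nonzero. We then show, under a Leray--Hirsch hypothesis, that nonlocal operations can cancel the obstruction only if $p_k(V)$ is the divergence of a derivation of $\H(X)$. On the circle the derivation $\partial/\partial\theta$ does this. On our bundles no derivation does.

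The class $p_k$ was to be expected. Khoroshkin and Willwacher \cite{KW} found that it governs the action of $\SO(2k+1)$ on the little disks operad. Naef and Willwacher remark, in the introduction of \cite{NW}, that it and the Euler class are consequently what obstruct their construction in the absence of a framing. Our theorems concern all possible lifts, and the proofs use neither configuration spaces nor the formality of the little disks operads.

\subsection{Outline}
Section~\ref{sec.qloc} defines quasilocality for families and reduces it to a linear model. Section~\ref{sec.lifts} recalls the resolution of the Frobenius properad and defines lifts. Section~\ref{sec.formal} analyzes the linear model equivariantly. The quasilocal theorem is proved in Section~\ref{sec.local}, and the main theorem in Section~\ref{sec.main}.

\subsection{Conventions}
We work over $\RR$, with cohomological gradings and Koszul signs. The chains of \cite{JF13} are compactly supported forms with a shifted grading. Properads are nonunital, and their operations have $m\geq1$ inputs and $n\geq1$ outputs. We write $\circ_j$ for a composition along $j$ edges. Tensor products of properads are taken arity by arity. The \define{excess} of an operation with $n$ outputs is its degree minus $d(n-1)$; it is additive under $\circ_1$. For properads and their homotopy theory we refer to \cite{Val,MV}.

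\section{Quasilocality in families}\label{sec.qloc}

A \define{family} is a submersion $X\to B$ of nonempty manifolds whose vertical tangent bundle $V$ is oriented, of rank $d\geq1$. A \define{bundle} is a family that is a fibre bundle with closed connected base and fibre. We write $X^N$ for the $N$th fibre power over $B$.

A \define{kernel} of arity $(m,n)$ is a current on $X^{m+n}$ which in product charts is a smooth form on $X^n$ with values in currents on the $m$ input fibres. If its support is proper over $X^n$, then integrating over the inputs defines a continuous $\Omega(B)$-linear operator $\Omega(X^m)\to\Omega(X^n)$. We grade, permute, differentiate and compose kernels as operators, which fixes all signs. By the Poincar\'e lemma, applied first in the smooth and then in the distributional variables, kernels form a fine resolution of the constant sheaf, shifted by $dm$.

For a bundle, all kernels together form a properad $\End(X/B)$, with
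\[\H^\bullet\bigl(\End(X/B)(m,n)\bigr)=\H^{\bullet+dm}(X^{m+n}).\]
By the Schwartz kernel theorem it consists of all continuous $\Omega(B)$-linear operators.

The next definition is that of \cite{JF16}, except that we pass to germs in order to allow noncompact fibres.

\begin{definition}
Let $U$ be a neighbourhood of $\{0\}\times\diag(X)$ in $[0,1)\times X^{m+n}$, with first coordinate $\epsilon$. A kernel for the family $(0,1)\times X\to(0,1)\times B$, defined on $U\cap\{\epsilon>0\}$, is \define{quasilocal} if the closure in $U$ of its support meets $\{\epsilon=0\}$ only along the diagonal. Identifying kernels that agree on a smaller $U$ gives a complex $\qloc(X/B)(m,n)$.
\end{definition}

Near a point of $X$ and for small $\epsilon$, such a kernel moves supports by less than any prescribed distance. Composites are therefore defined locally, and $\qloc(X/B)$ consists of the global sections of a sheaf of properads on $X$. This sheaf is fine, since kernels can be multiplied by functions of the first output.

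For a bundle, let $\End^\epsilon(X/B)$ be the properad of germs at $\epsilon=0$ of arbitrary kernels on $(0,1)\times X^{m+n}$. Extension by zero and the inclusion of constant families give homomorphisms
\[\qloc(X/B)\longrightarrow\End^\epsilon(X/B)\overset{\sim}{\longleftarrow}\End(X/B).\]

\begin{proposition}\label{prop.H}
The sheaf $\qloc(X/B)(m,n)$ has a single cohomology sheaf, namely $\RR$ in excess $0$. Hence the cohomology of $\qloc(X/B)(m,n)$ in excess $i$ is $\H^i(X)$.
\end{proposition}

\begin{proof}
In a product chart, use as coordinates the first output $x$ and the differences $v\in\RR^{d(m+n-1)}$. Consider kernels on $(0,\epsilon_0)\times O\times\RR^{d(m+n-1)}$ supported in the open tube $|v|<\ell(\epsilon)$, where $O$ is a contractible open set of $X$ and $\ell$ is a smooth positive function tending to $0$ with $\epsilon$. A stalk is a filtered colimit of such complexes. By the Thom isomorphism each has cohomology $\RR$, in form degree $d(m+n-1)$, which is operator degree $d(n-1)$. The orientation trivializes the resulting local system.
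\end{proof}

We write $\tau_{m,n}$, or just $\tau$, for the \define{Thom class} corresponding to $1\in\H^0(X)$. It acts by restriction to the diagonal followed by the Gysin map. In particular the wedge product represents $\tau_{2,1}$, and in arity $(1,1)$ a class of $\H(X)$ acts by multiplication.

\begin{definition}
For an oriented vector bundle $V\to X$, let $L(V)(m,n)$ consist of the smooth forms on $V^{\oplus(m+n)}/V$ whose support is proper over $X$. We regard them, by pullback, as translation-invariant kernels for the family $V\to X$. They form an $\Omega(X)$-linear properad $L(V)$.
\end{definition}

The Thom isomorphism gives $\H(L(V)(m,n))=\H(X)\tau_{m,n}$.

\begin{proposition}\label{prop.linear}
For any family, $\qloc(X/B)$ and $L(V)$ are connected by a zigzag of quasiisomorphisms compatible with the Thom isomorphisms. Composition in their cohomology is $\H(X)$-bilinear, and
\begin{equation}\label{eqn.excess}
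\tau\circ_j\tau=\pm e(V)^{j-1}\tau,
\end{equation}
where $e(V)$ is the Euler class. The sign is $+$ when $d$ is even.
\end{proposition}

\begin{proof}
Consider the maps of sheaves of properads on $X$
\[\qloc(X/B)\longrightarrow\qloc(X^2/X)\big|_{\diag(X)}\cong\qloc(V/X)\big|_{\text{zero section}}\longleftarrow L(V).\]
The first is base change along $X\to B$. The isomorphism comes from a fibrewise exponential map. The last map is pullback along $v\mapsto v/\epsilon$. All these sheaves are fine, and all the maps preserve the Thom classes, which span the cohomology of the stalks. They therefore induce quasiisomorphisms on global sections.

Take kernels in $L(V)$ with $N_1$ and $N_2$ legs, and put $N=N_1+N_2-2j$. To compose them along $j$ edges, one restricts their product to the subbundle
\[V^{\oplus(N+j)}/V\subseteq V^{\oplus N_1}/V\oplus V^{\oplus N_2}/V\]
and integrates down to $V^{\oplus N}/V$. The quotient by this subbundle is $V^{\oplus(j-1)}$, so restriction multiplies the Thom class by $e(V)^{j-1}$. Integration preserves Thom classes. Signs come only from reordering copies of $V$.
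\end{proof}

\section{Frobenius lifts}\label{sec.lifts}

The properad $\Frob_d$ is generated by a commutative associative product $\mu$ of degree $0$ and a coproduct $\Delta$ of degree $d$. The coproduct is cocommutative and coassociative after a shift by $d$, and is a map of modules. We do not impose $\mu\circ_2\Delta=0$, although it holds by symmetry for odd $d$. The classes $\tau_{2,1}$ and $\tau_{1,2}$ satisfy these relations. Indeed the relations compare constant multiples of Thom classes, so they may be checked on the cohomology of a torus, where every $\tau_{m,n}$ acts nontrivially.

The properad $\Frob_d$ is Koszul; see \cite[\S4]{JF13} for odd $d$ and \cite{CMW} for even $d$. Let $P_d\to\Frob_d$ be its Koszul resolution. A generator of $P_d$ of arity $(m,n)$ and genus $\beta$ is a combination of graphs with $\beta+m-1$ vertices $\mu$ and $\beta+n-1$ vertices $\Delta$. Its \define{weight} and excess are
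\begin{equation}\label{eqn.degree}
w=2\beta+m+n-2,\qquad \text{excess}=d\beta-w+1.
\end{equation}
Its differential is a sum of composites of two generators, of total weight $w$ and total genus $\beta$, where $\circ_j$ contributes $j-1$ to the genus. The generators with $\beta=0$ and $n=1$ generate the operad $C_\infty$. Those with $\beta\leq1$ generate a dg subproperad $P_d^{\leq1}$.

For odd $d$, one obtains $P_d$ from $P_1$ by an even regrading. We recall from \cite[\S4]{JF13} that the generators of weight at most $2$ then have genus $0$, and that there is a single generator $\Theta$ of weight $4$ and genus $2$, which has arity $(1,1)$. Note that $\partial\Theta\in P_d^{\leq1}$.

We use standard obstruction theory, as in \cite[\S5]{JF13}. Let $P$ be a \define{cell} properad, that is, a quasifree properad with well-ordered generators whose differentials involve only earlier generators. Let $P'\subseteq P$ be a dg subproperad generated by some of them. A \define{homotopy} is a homomorphism to $Q[t,dt]$. Choices are made equivariant for the symmetric groups by averaging.
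\begin{enumerate}
\item[(O1)] A homomorphism to $Q$ extends over the next generator $g$ if and only if the image of $\partial g$ is exact. The obstruction to extending over $g$ a homotopy between two given homomorphisms is a difference class in $\H^{\deg g}(Q)$.
\item[(O2)] Given $P\to Q$, every homotopy starting at its restriction to $P'$ extends to a homotopy starting at the given homomorphism.
\item[(O3)] Let $Q'\to Q$ be a quasiisomorphism. Every $P\to Q$ factors through $Q'$ up to homotopy, and a strict factorization on $P'$ may be prescribed. If $Q'\to Q$ is surjective, any two strict factorizations are homotopic.
\end{enumerate}
The last two hold because cell inclusions lift against surjective quasiisomorphisms; for (O3) one replaces $Q'$ by $Q'\times_QQ[t,dt]$. The same proofs apply to properads linear over $\RR[u]$ or $\CC[u]$.

\begin{definition}\label{defn.lift}
Let $Q$ be one of $\End(X/B)$, $\End^\epsilon(X/B)$ and $\qloc(X/B)$. A \define{Frobenius lift in $Q$} is a homomorphism $P_d\to Q$ that sends $\mu$ to the wedge product, the other generators of $C_\infty$ to zero, and $\Delta$ to a representative of $\tau_{1,2}$. A \define{partial lift} is such a homomorphism defined only on $P_d^{\leq1}$. If $Q$ is not specified, it is $\End(X/B)$. A lift in $\qloc(X/B)$ is called \define{quasilocal}.
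\end{definition}

By (O2), it makes no difference to the existence question if the $C_\infty$ structure is only required to be homotopic to the wedge product. In the quasilocal case even that is automatic.

\begin{lemma}\label{lemma.transport}
Any homomorphism from $P_d$ (or $P_d^{\leq1}$) to $L(V)$ or $\qloc(X/B)$ that sends $\mu$ and $\Delta$ to representatives of the Thom classes yields a quasilocal lift (or partial lift) with the same effect on cohomology. A bundle with a quasilocal lift has a lift in $\End(X/B)$.
\end{lemma}

\begin{proof}
Move the homomorphism to $\qloc(X/B)$ using Proposition~\ref{prop.linear} and (O3). The generators of $C_\infty$ other than $\mu$ have negative excess. By Proposition~\ref{prop.H} and (O1), the restriction to $C_\infty$ is thus homotopic to the wedge product. Now apply (O2). For the last assertion apply (O3) to $\End\to\End^\epsilon$, with $P'=C_\infty$.
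\end{proof}

\section{Equivariant formality of the linear model}\label{sec.formal}

For a connected closed subgroup $G\subseteq\SO(d)$ with Lie algebra $\mathfrak g$, the Cartan complexes
\[L_G(\RR^d)(m,n)=\Bigl(\RR[\mathfrak g]\otimes\Omega_c\bigl((\RR^d)^{m+n}/\RR^d\bigr)\Bigr)^G[dm]\]
form a properad, with the composition formulas of $L(V)$. Its cohomology is $\RR[\mathfrak g]^G\tau_{m,n}$, and \eqref{eqn.excess} holds with the equivariant Euler class. The Chern--Weil map of a metric connection on $V$ commutes with products, linear pullbacks and fibre integration \cite[Chapter~7]{BGV}. It is therefore a homomorphism $L_{\SO(d)}(\RR^d)\to L(V)$, and it preserves Thom classes. The normalizer of $G$ in $\mathrm O(d)$ acts on $L_G(\RR^d)$ by conjugating operators, and acts on $\tau_{m,n}$ by $\det^{n-1}$.

We start with the plane. Put $C=L_{\SO(2)}(\RR^2)$ and $E=\H(C)$. With $u$ the Euler class,
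\[E(m,n)=\RR[u]\tau_{m,n},\qquad \tau\circ_j\tau=u^{j-1}\tau.\]
A reflection gives an involution $\rho$ of $C$, with $\rho(u)=-u$. The next proof combines two familiar ideas: purity implies formality (see \cite{BCH} for the little disks operads), and formality is witnessed by a lift of the grading, which can be averaged \cite{Sul,Kal,Emp}.

\begin{proposition}\label{prop.plane}
There is a zigzag of $\RR[u]$-linear, $\rho$-equivariant quasiisomorphisms between $C$ and $E$ inducing the identity on cohomology.
\end{proposition}

\begin{proof}
We use the following observation twice. Let $A=\bigoplus_{j\in\ZZ}A_j$ be an $\RR[u]$-linear properad with an extra grading, additive under composition, such that $uA_j\subseteq A_{j+1}$. Let $A\to C$ be an $\RR[u]$-linear homomorphism, and suppose that
\begin{equation}\label{eqn.pure}
\H^i(A_j)=0\text{ for }i<2j,\qquad \H^{2j}(A_j)\overset\sim\longrightarrow\H^{2j}(C).
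\end{equation}
Keep in each $A_j$ the elements of degree below $2j$ and the cocycles of degree $2j$. The resulting subproperad maps by quasiisomorphisms both to $C$ and to $\bigoplus_j\H^{2j}(A_j)=E$.

\emph{Step 1: formality over $\CC$.} Identify $\RR^2$ with $\CC$, so that kernels are forms on $\CC^r$ with $r=m+n-1$. Let $F^j\subseteq C\otimes\CC$ be spanned by the $u^a\omega$ with $\omega$ of type $(p,q)$ and $a+p-m\geq j$. This is a filtration by subcomplexes, finite in each arity and degree. It is multiplicative, because integrating out one variable lowers both $p$ and $m$ by one.

The differential on $F^j/F^{j+1}$ is $\bar\partial$ plus a term that raises the power of $u$. By Serre duality \cite{Ser}, the compactly supported Dolbeault group $\H_c^{p,q}(\CC^r)$ vanishes for $q\neq r$, and for $q=r$ is the continuous dual of the space of holomorphic $(r-p)$-forms. The only $\UU(1)$-invariant holomorphic forms on $\CC^r$ are the constant functions. So the invariant $\bar\partial$-cohomology is one-dimensional, of type $(r,r)$. Filtering by powers of $u$, we find that $F^j/F^{j+1}$ has cohomology only in degree $2(a+r-m)=2j$. Hence $A_j=F^j$ satisfies \eqref{eqn.pure} over $\CC$, and $C\otimes\CC$ is formal over $\CC[u]$.

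\emph{Step 2: a grading derivation.} Choose a $\rho$-equivariant quasiisomorphism $\tilde C\to C$ from an $\RR[u]$-linear cell properad, by adjoining generators in $\rho$-stable spaces. Step~1 and (O3) give a quasiisomorphism $\phi:\tilde C\otimes\CC\to E\otimes\CC$. It is surjective because $E$ has zero differential. Let $N$ be the derivation of $E$ that multiplies degree $2j$ by $j$.

We construct a degree-zero derivation $\theta$ of $\tilde C\otimes\CC$ with
\[\theta(ux)=ux+u\theta(x),\qquad\partial\theta=\theta\partial,\qquad\phi\theta=N\phi.\]
For the next generator $g$, choose $y$ with $\phi(y)=N\phi(g)$. Then $\theta\partial g-\partial y$ is a cocycle in the acyclic complex $\ker\phi$. Write it as $\partial y'$ with $y'\in\ker\phi$, and put $\theta(g)=y+y'$.

The derivations that satisfy the first two equations and act by $j$ on $\H^{2j}$ form an affine space, stable under $\rho$ and under complex conjugation. After averaging, we have such a $\theta$ which is real and commutes with $\rho$.

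\emph{Step 3.} Let $\lambda$ be an exterior variable of degree $1$, and let $A_j=\Lambda[\lambda]\otimes\tilde C$, with differential $\partial+\lambda(\theta-j)$. Because $\theta$ is a derivation, $\bigoplus_jA_j$ is a properad, and $u:A_j\to A_{j+1}$ is a chain map. The cohomology of $A_j$ consists of two copies of $\H^{2j}(C)$, in degrees $2j$ and $2j+1$. Setting $\lambda=0$ gives a $\rho$-equivariant homomorphism to $C$ satisfying \eqref{eqn.pure}.
\end{proof}

Higher dimensions now reduce to the plane and the line by restriction to a maximal torus. A related reduction, by equivariant localization, is used in \cite{KW}.

\begin{proposition}\label{prop.maps}
There is a constant $\kappa\neq0$ such that the following hold for every oriented vector bundle $V\to X$ of rank $d$.
\begin{enumerate}
\item If $d$ is even, or if $d=2k+1$ and $p_k(V)=0$, there is a homomorphism $P_d\to L(V)$.
\item If $d=2k+1$, there is a homomorphism $P_d^{\leq1}\to L(V)$ sending $\partial\Theta$ to a representative of $\kappa\,p_k(V)\tau_{1,1}$.
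\end{enumerate}
In both cases $\mu$ and $\Delta$ are sent to representatives of the Thom classes.
\end{proposition}

\begin{proof}
\emph{The line.} Let $L=L_{\SO(1)}(\RR)$. Split it as $L^+\oplus L^-$, where the reflection acts on $L^\pm(m,n)$ by $\pm(-1)^{n-1}$. Then $L^-$ is acyclic, and $\H(L^+)$ is spanned by the Thom classes. Under $\circ_j$ the superscripts multiply, with an extra factor $(-1)^{j-1}$.

Build $\eta_1:P_1^{\leq1}\to L$ inductively, sending generators of genus $0$ to $L^+$ and those of genus $1$ to $L^-$. In genus $0$ the obstruction has excess $2-w$. It vanishes for $w=2$ by the Frobenius relations, and for $w>2$ by degree. In genus $1$ it lies in $\H(L^-)=0$.

Define $\kappa$ by $[\eta_1(\partial\Theta)]=\kappa\tau_{1,1}$. For every other generator of genus $\beta\geq2$ the obstruction has excess $4-\beta-m-n<0$. If $\kappa$ were zero, $\eta_1$ would therefore extend to $P_1$. This would be an action of $P_1$ on $\Omega_c(\RR)$, by kernels each supported within a bounded distance of the diagonal, inducing the standard product on cohomology and the standard coproduct on homology. The main theorem of \cite[\S5]{JF13} says that there is no such action. So $\kappa\neq0$, and the proposition holds for $d=1$.

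\emph{Reduction to a torus.} Let $d=2k$ or $2k+1$, with $k\geq1$, and let $T=\SO(2)^k$. Realize the Weyl group $W$ inside $\SO(d)$ by permutations and reflections of the $k$ planes. For $d=2k$ the number of reflections is even; for $d=2k+1$ an odd number is accompanied by the reflection of the last coordinate.

The restriction $L_{\SO(d)}(\RR^d)\to L_T(\RR^d)^W$ is a quasiisomorphism by Chevalley's theorem. Tensor product of operators gives a $W$-equivariant quasiisomorphism to $L_T(\RR^d)$ from $C^{\otimes k}$, respectively $C^{\otimes k}\otimes L$. Proposition~\ref{prop.plane} thus provides zigzags
\begin{equation}\label{eqn.zigzag}
L_{\SO(2k)}(\RR^{2k})\simeq(E^{\otimes k})^W,\qquad L_{\SO(2k+1)}(\RR^{2k+1})\simeq(E^{\otimes k}\otimes L)^W,
\end{equation}
linear over $\RR[u_1,\dots,u_k]^W$ and preserving Thom classes. For even $d$ the Thom classes define $\Frob_d\to(E^{\otimes k})^W$. Then (O3) and the Chern--Weil map give (1).

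\emph{Odd rank.} Put $e=u_1\cdots u_k$, so that $p_k=e^2$. Inside $(E^{\otimes k}\otimes L)^W$ lies the $\RR[p_k]$-linear subproperad
\[S=\bigoplus_{j\text{ even}}e^j\tau\otimes L^+\ \oplus\ \bigoplus_{j\text{ odd}}e^j\tau\otimes L^-,\qquad \H(S)(m,n)=\RR[p_k]\tau_{m,n}.\]
Send an element $x$ of total genus $\beta$ to $e^\beta\tau\otimes\eta_1(x)$. This respects degrees, and respects composition by \eqref{eqn.excess}, so it is a homomorphism $P_d^{\leq1}\to S$. It takes $\partial\Theta$ to the class $\kappa e^2\tau_{1,1}$. Transport along \eqref{eqn.zigzag} proves (2).

Finally suppose that $p_k(V)=0$. For an $\RR[p_k]$-linear properad $Q$, let $Q\langle q\rangle=\Lambda[q]\otimes Q$ with $\partial q=p_k$. This is a mapping cone, so the construction preserves quasiisomorphisms. A primitive of the Pontryagin form extends the Chern--Weil map to $L_{\SO(d)}(\RR^d)\langle q\rangle$.

The quotient of $S\langle q\rangle$ by $q$ and by all summands with $j\geq1$ is $\tau\otimes L^+$, and in it every composition along two or more edges is zero. The cohomology of $L^+$ sits in its top degree, which is excess $0$. Hence the projection of this quotient to its cohomology is a homomorphism. Altogether we have
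\[\Frob_d\longrightarrow\tau\otimes\H(L^+)\overset\sim\longleftarrow S\langle q\rangle\longrightarrow(E^{\otimes k}\otimes L)^W\langle q\rangle\simeq L_{\SO(d)}(\RR^d)\langle q\rangle\longrightarrow L(V),
\]
and (O3) completes the proof of (1).
\end{proof}

\section{The (non)existence of quasilocal lifts}\label{sec.local}

Both of our nonexistence proofs compare a hypothetical lift with the partial lift just constructed.

\begin{lemma}\label{lemma.compare}
Let $d$ be odd, and let $\eta:P_d^{\leq1}\to Q$ and $\eta':P_d\to Q$ agree on the generators of genus $0$ and weight at most $3$. For a generator $g$ of genus $1$ and weight $3$, the difference $\eta'(g)-\eta(g)$ is closed; call its class $\zeta(g)$. Then $[\eta(\partial\Theta)]$ is a linear combination of classes
\[\zeta(g)\circ_2[\eta(\Delta)]\quad\text{and}\quad[\eta(\mu)]\circ_2\zeta(g),\]
with $g$ of arity $(2,1)$ and $(1,2)$ respectively.
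\end{lemma}

\begin{proof}
The generators in $\partial g$ have weight at most $2$, hence genus $0$, so the difference is closed. A term of $\partial\Theta$ either involves only generators of genus $0$, or joins such a $g$ to $\mu$ or $\Delta$ along two edges. Terms of the first kind cancel in $\eta'(\partial\Theta)-\eta(\partial\Theta)$, and $\eta'(\partial\Theta)$ is exact.
\end{proof}

\begin{theorem}\label{thm.local}
A family $X\to B$ of $d$-manifolds has a quasilocal Frobenius lift if and only if $d$ is even, or $d=2k+1$ and $p_k(V)=0$ in $\H^{4k}(X;\RR)$.
\end{theorem}

\begin{proof}
Existence follows from Proposition~\ref{prop.maps}(1) and Lemma~\ref{lemma.transport}. Conversely let $d=2k+1$, and let $\eta'$ be a quasilocal lift. Proposition~\ref{prop.maps}(2) and Lemma~\ref{lemma.transport} give a quasilocal partial lift $\eta$ with
\begin{equation}\label{eqn.anomaly}
[\eta(\partial\Theta)]=\kappa\,p_k(V)\tau_{1,1}.
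\end{equation}
The generators of genus $0$ other than $\mu$ and $\Delta$ have negative excess. By Proposition~\ref{prop.H} and (O1), $\eta$ and $\eta'$ are homotopic in genus $0$, and by (O2) we may assume that they agree there. Lemma~\ref{lemma.compare} and \eqref{eqn.excess} then show that $\kappa\,p_k(V)$ is a multiple of $e(V)$. The real Euler class of a bundle of odd rank is zero.
\end{proof}

\section{The (non)existence of arbitrary lifts}\label{sec.main}

Call a bundle \define{Leray--Hirsch} if $\H(X)$ surjects onto the cohomology of a fibre. Until Theorem~\ref{thm.main} we fix such a bundle, with $d=2k+1$, and write $R=\H(B)$ and $H=\H(X)$. Then $H$ is a free $R$-module of finite rank on which fibre integration gives a perfect pairing, and
\[\H\bigl(\End^\epsilon(X/B)(m,n)\bigr)=\hom_R(H^{\otimes m},H^{\otimes n}),\]
with tensor products over $R$. The Thom classes act as the product $\mu$ and coproduct $\Delta$ of the Frobenius $R$-algebra $H$. Compositions along two edges need no longer vanish, so we must find out which $\zeta$ can occur in Lemma~\ref{lemma.compare}.

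Up to shifts, the generators of $P_d$ are dual to the properad $\LB$ whose algebras are graded Lie algebras $\mathfrak g$ with a $1$-cocycle $\delta:\mathfrak g\to\Sym^2\mathfrak g$, of degree $2-d$, satisfying the co-Jacobi identity \cite{Val}, \cite[\S1]{JF14}. An equivariant assignment of cohomology classes to generators is thus an element of the convolution algebra
\[\prod_{m,n}\bigl(\LB(m,n)\otimes\hom_R(H^{\otimes m},H^{\otimes n})\bigr)^{\SS_m\times\SS_n}\]
of \cite{MV}. Its excess means that of the second factor. Let $\nabla_\mu$ attach $[\,,]\otimes\mu$ along one edge in all ways, let $\nabla_\Delta$ do the same with $\delta\otimes\Delta$, and put $\nabla=\nabla_\mu+\nabla_\Delta$. Equivalently, $(\nabla\zeta)(g)$ is computed from the terms of $\partial g$ that attach a generator to $\mu$ or $\Delta$ along one edge, by applying $\zeta$ to that generator. The operator $\nabla$ preserves genus and excess and raises weight by one. In genus $0$ it is the differential of the dioperadic deformation complex of $H$.

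\begin{lemma}\label{lemma.acyclic}
The part of genus $0$, with $n\geq2$ and of negative excess, is acyclic for $\nabla$.
\end{lemma}

\begin{proof}
The filtration by $n$ is finite in each weight, so it suffices to fix $n\geq2$ and treat $\nabla_\mu$. Taking $\SS_n$-invariants is exact, so we may keep the outputs labelled.

By the distributive law for Lie bialgebras \cite[\S5]{Gan}, an operation of genus $0$ in $\LB$ is uniquely a combination of trees in which an iterated cobracket is applied to each input, and the results are fed into $n$ Lie words, one for each output. Call an input \define{active} if its iterated cobracket is not the identity, and \define{passive} otherwise. The active inputs and the outputs are the vertices of a bipartite tree $\Gamma$. Since $n\geq2$, every output meets an edge of $\Gamma$.

By Lazard elimination, the Lie word at an output is uniquely a Lie polynomial in expressions $\ad_{y_1}\cdots\ad_{y_i}(s)$, where the $y$'s are passive inputs and $s$ is an incident edge. The operation is therefore described by $\Gamma$, a Lie or co-Lie word at each vertex, and an ordered list of passive inputs along each edge.

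Filter by the number of active inputs, which is at most $n-1$. On the associated graded, $\nabla_\mu$ has three kinds of terms.
\begin{itemize}
\item A bracket at an output adds a passive input at the output end of an incident edge, by the Jacobi identity.
\item A bracket at a passive input replaces it by two consecutive passive inputs.
\item A bracket at an active input adds a passive input at the input end of an incident edge, by the cocycle identity. The remaining terms have more active inputs.
\end{itemize}
So $\Gamma$ and its vertex words are preserved, and along each edge we have the Hochschild differential.

Let $\mathcal B_\Gamma$ be the complex with a copy of $H$ at each vertex of $\Gamma$ and a two-sided bar construction of the $R$-algebra $H$ along each edge. Dualizing the outputs by the pairing identifies the summand for $\Gamma$ and given vertex words with $\hom_R(\mathcal B_\Gamma,R)[-dn]$. As $H$ is unital, the bar resolution $\mathcal B(H,H,N)\to N$ is an $R$-linear homotopy equivalence for every complex of $H$-modules $N$. Removing the leaves of $\Gamma$ one at a time gives $\mathcal B_\Gamma\simeq H$. The cohomology of the summand is thus $\hom_R(H,R)[-dn]\cong H[-d(n-1)]$, which has nonnegative excess.
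\end{proof}

\begin{lemma}\label{lemma.rigid}
Let $\eta$ be a partial lift and $\eta'$ a lift, both in $\End^\epsilon(X/B)$. After finitely many homotopies, $\eta'$ agrees with $\eta$ on the generators of genus $0$ and weight at most $3$.
\end{lemma}

\begin{proof}
All our homotopies will be constant on $C_\infty$. Suppose that $\eta$ and $\eta'$ agree in genus $0$ below weight $w$. Their difference in genus $0$ and weight $w$ is closed; let $\zeta$ be its class. If $\zeta=0$, write the difference as $\partial h$ with $h=0$ on $C_\infty$. Then $\eta'-\partial(th)$, extended to the remaining generators by (O2), makes the two agree in weight $w$. For $w=1$ we have $\zeta=0$ by Definition~\ref{defn.lift}.

Let $w\geq2$. The class $\zeta$ has excess $1-w<0$ and is supported in $n\geq2$. Subtracting the equations satisfied by $\eta$ and $\eta'$ in weight $w+1$ gives $\nabla\zeta=0$. By Lemma~\ref{lemma.acyclic}, $\zeta=\nabla[h]$ for an assignment $h$ of cocycles to the generators of genus $0$ and weight $w-1$, supported in $n\geq2$.

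The formula $\eta'\pm dt\,h$ is a homotopy on the subproperad generated by $C_\infty$ and the generators of genus $0$ and weight below $w$. Its two ends are equal. Extend it by (O2). Its value $x(t)+dt\,y(t)$ on a generator $g$ of genus $0$ and weight $w$ satisfies $\dot x-\partial y=\pm(\nabla h)(g)$. With the appropriate sign, the lift at $t=1$ has $\zeta=0$.
\end{proof}

\begin{definition}
The \define{divergence} of an $R$-linear derivation $D$ of $H$ is
\[\dv D=\mu(\id\otimes D)\Delta(1)\in H.\]
\end{definition}

Since $\Delta$ is a map of modules, the operator $\mu(\id\otimes D)\Delta$ is multiplication by $\dv D$.

\begin{theorem}\label{thm.div}
If a Leray--Hirsch bundle with $d=2k+1$ has a Frobenius lift, then $p_k(V)$ is the divergence of an $\H(B)$-linear derivation of $\H(X)$ of degree $d-2$.
\end{theorem}

\begin{proof}
Let $\eta'$ be the lift, and let $\eta$ be a quasilocal partial lift satisfying \eqref{eqn.anomaly}. Regard both in $\End^\epsilon(X/B)$. By Lemma~\ref{lemma.rigid} we may assume that Lemma~\ref{lemma.compare} applies; let $\zeta$ be the resulting class of genus $1$ and weight $3$. In the differential of a generator of genus $1$ and weight $4$, each term either involves only genus $0$, or attaches $\mu$ or $\Delta$ along one edge to a generator of genus $1$. Subtracting the equations for $\eta$ and $\eta'$ therefore gives $\nabla\zeta=0$.

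We solve this equation in the arities with one output. Write $\delta x=\sum x_{(1)}\otimes x_{(2)}$. The genus-one part of $\LB(2,1)$ is spanned by
\[A(x,y)=\sum[x_{(1)},[x_{(2)},y]]\]
and its transposition. So the $(2,1)$ component of $\zeta$ is the symmetrization of $A\otimes f$, for some $f:H\otimes H\to H$ of degree $d-2$. For any $\LB$-algebra $\mathfrak g$ it defines a $2$-cochain $\gamma$ on the Lie algebra $\mathfrak g\otimes H$. The $(3,1)$ component of $\nabla\zeta=0$ says that $\gamma$ is a Chevalley--Eilenberg cocycle.

Let $\mathfrak g$ be the free Lie algebra on $s,y,z$ of degree $0$ and $x$ of degree $d-2$. Let $\delta$ be the cocycle with $\delta x=s\otimes s$ and $\delta s=\delta y=\delta z=0$. Its co-Jacobiator is a cocycle vanishing on the generators, hence zero. Write a prime for $\ad_s$. Then
\[A(x,y)=y'',\qquad A([x,y],z)=[y'',z]+2[y',z'],\qquad A([x,z],y)=-[y,z'']-2[y',z'],\]
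and $A$ vanishes when its first argument is $y$, $z$ or $[y,z]$.

Put $\mathsf X=x\otimes a$, $\mathsf Y=y\otimes b$ and $\mathsf Z=z\otimes c$. After extending scalars by an exterior algebra, it suffices to consider even $a,b,c$, and then all terms below carry the same Koszul sign. Since $\gamma(\mathsf Y,\mathsf Z)=0$, the cocycle equation is
\[\gamma(\mathsf X,[\mathsf Y,\mathsf Z])=\gamma([\mathsf X,\mathsf Y],\mathsf Z)-\gamma([\mathsf X,\mathsf Z],\mathsf Y)+[\gamma(\mathsf X,\mathsf Y),\mathsf Z]+[\mathsf Y,\gamma(\mathsf X,\mathsf Z)].\]
The elements $[y'',z]$, $[y',z']$ and $[y,z'']$ are linearly independent. The coefficients of the first two give
\[f(a,bc)=f(ab,c)+f(a,b)c,\qquad f(a,bc)=f(ab,c)+f(ac,b).\]
Thus $f(ac,b)=f(a,b)c$. With $D=f(1,-)$ this says $f=\mu(\id\otimes D)$, and the first equation at $a=1$ says that $D$ is a derivation.

Consequently, for $g$ of arity $(2,1)$, the operator $\zeta(g)\circ_2\Delta$ is multiplication by a real multiple of $\dv D$. Reversing all graphs carries $P_d$ to itself up to a shift, exchanging $\mu$ and $\Delta$, and taking adjoints for the pairing on $H$ also exchanges $\mu$ and $\Delta$. The same argument therefore applies to the adjoint of the $(1,2)$ component of $\zeta$. Multiplication by an even element is self-adjoint, so each $\mu\circ_2\zeta(g)$ is multiplication by a divergence as well. Divergence is linear in $D$, and the theorem follows from Lemma~\ref{lemma.compare} and \eqref{eqn.anomaly}.
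\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm.main}
\begin{enumerate}
\item If $d$ is even or $d=1$, every bundle with $d$-dimensional fibres has a Frobenius lift.
\item Let $d\geq3$ be odd, let $a,b\geq1$ with $a+b=d$, and let $r\geq3$. There is a bundle with simply connected base and with fibre $\#^r(S^a\times S^b)$ that has no Frobenius lift, quasilocal or otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For even $d$ apply Theorem~\ref{thm.local} and Lemma~\ref{lemma.transport}. For $d=1$, make $X$ a principal circle bundle, with a connection form $\theta$ of fibre integral $1$. The invariant forms $I=\Omega(B)[\theta]$ are a strict $\Frob_1$-algebra over $\Omega(B)$, with $\Delta(1)=\pm(\theta\otimes1-1\otimes\theta)$. This form is pulled back along the difference map $X^2\to\UU(1)$, so it is Poincar\'e dual to the diagonal.

Averaging splits $\Omega(X^m)$ into $I^{\otimes m}$ and a complement with a continuous $\Omega(B)$-linear contraction. Precomposing with averaging thus gives $\Frob_1\to\End(X/B)$, with $\Delta$ in the class $\tau_{1,2}$. Consider the suboperad of $\End(X/B)$ of operations that carry $I^{\otimes m}$ into $I$. Restriction to $I$ is a surjective quasiisomorphism from this suboperad to the endomorphism operad of $I$, and the averaged product and the wedge product have the same restriction. They are therefore homotopic as $C_\infty$ structures by (O3), and (O2) produces a lift.

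(2) \emph{The bundle.} We may assume that $a$ is odd and $b$ is even. Write
\[\RR^a=\RR\oplus\CC^{(a-1)/2},\qquad\RR^{b+1}=\RR\oplus\CC^{b/2}.\]
Let $T=\UU(1)^2$ act by scalars on the complex summands, the first factor on $\RR^a$ and the second on $\RR^{b+1}$. Write $\H(BT)=\RR[u,v]$ accordingly, and put $o=(1,0)\in S^b\subset\RR^{b+1}$. For $s\in S^b$ set $c_1=s$, $c_2=-s$, and $c_j=2j\,o$ for $3\leq j\leq r$. Define
\[h_s(x)=\bigl((2r+1)^2-|x|^2\bigr)\prod_{j=1}^r\bigl(|x-c_j|^2-\tfrac14\bigr),\qquad M_s=\bigl\{(x,y)\in\RR^{b+1}\times\RR^a:|y|^2=h_s(x)\bigr\}.\]
Zero is a regular value of $h_s$, and $\{h_s\geq0\}$ is a ball with $r$ disjoint round holes. So $M_s$ is the boundary of a boundary connected sum of $r$ copies of $S^b\times D^{a+1}$, and $M_s\cong\#^r(S^a\times S^b)$. The $M_s$ form a $T$-equivariant bundle $Y\to S^b$.

The fixed points of $Y$ lie over the poles $\pm o$. Over each pole they form $r+1$ circles $F_i$, one above each interval of $\{h_s\geq0\}\cap\RR o$. Hence
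\[4(r+1)=\dim\H(Y^T)\leq\dim\H(Y)\leq2\dim\H(M_s)=4(r+1).\]
Equality in the first inequality means that $\H_T(Y)\to\H(Y)$ is onto \cite[\S3.10]{AP}. Equality in the second means that $\H(Y)\to\H(M_s)$ is onto. Fix $N\geq2d$, and put
\[X=Y\times_T(S^{2N+1})^2\longrightarrow B=S^b\times_T(S^{2N+1})^2.\]
This is a Leray--Hirsch bundle with closed simply connected base.

Suppose it has a lift, and let $D$ be the derivation given by Theorem~\ref{thm.div}. It is determined by its values on a homogeneous basis of $\H(X)$ over $\H(B)$. On such a basis the Leibniz rule and the equation $\dv D=p_k(V)$ involve only degrees below $3d$, where $\H(X)=\H_T(Y)$ and $\H(B)=\H_T(S^b)$. We may thus regard $D$ as an $\H_T(S^b)$-linear derivation of $\H_T(Y)$ whose divergence is the equivariant class $p_k(V)$.

\emph{The derivation at a pole.} Restrict to $M=M_{\pm o}$, and extend scalars to $K=\RR[u^{\pm1},v^{\pm1}]$. The localization theorem and integration formula \cite{AB} give
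\[\H_T(M)\otimes_{\RR[u,v]}K=\prod_iK[\theta_i],\qquad\int_M\theta_i=\frac1{e_i}.\]
Here $\theta_i\in\H^1(F_i)$ has integral $1$, and $e_i=\pm u^{(a-1)/2}v^{b/2}$ is the normal Euler class of $F_i$. On the $i$th factor we have $p_k(V)=e_i^2$ and $\Delta(1)=\pm e_i(\theta_i\otimes1-1\otimes\theta_i)$.

A derivation kills idempotents, so $D$ preserves the factors. Being odd, it equals $\lambda_i\,\partial/\partial\theta_i$ on the $i$th one, for some $\lambda_i\in K$. Its divergence there is $\pm e_i\lambda_i$. Hence $\lambda_i=\pm e_i$, and for odd classes $\xi,\xi'$ we obtain
\begin{equation}\label{eqn.pole}
\int_MD(\xi)\,\xi'=\sum_i\pm\Bigl(\int_{F_i}\xi\Bigr)\Bigl(\int_{F_i}\xi'\Bigr).
\end{equation}

\emph{The two poles disagree.} Let $\xi_j\in\H_T^a(Y)$ be the equivariant Poincar\'e dual of the boundary of the $j$th hole, $\{y=0,\ |x-c_j|=\frac12\}$. Its normal bundle is trivialized by $y\in\RR^a$. If the interval under $F_i$ ends at the $j$th hole, then $F_i$ crosses this submanifold once, in the direction $\RR\subseteq\RR^a$, and $\int_{F_i}\xi_j=\pm u^{(a-1)/2}$. Otherwise $F_i$ misses it and the integral is zero.

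Consider the fibre integral
\[\varphi=\int_{Y/S^b}D(\xi_1)\,\xi_3\in\H_T(S^b).\]
At $s=o$ the holes lie along the axis in the order $2,1,3,\dots$, so exactly one interval joins holes $1$ and $3$. At $s=-o$ the order is $1,2,3,\dots$, and no interval joins them. By \eqref{eqn.pole},
\[\varphi|_o=\pm u^{a-1},\qquad\varphi|_{-o}=0.\]
But the first factor of $T$ acts trivially on the connected space $S^b$, so these two restrictions must agree after setting $v=0$. This is a contradiction.
\end{proof}

A nontrivial base is necessary in part (2). If $d$ is odd and $\dim B<d-2$, then $p_k(V)$ vanishes by degree, and Theorem~\ref{thm.local} provides a lift. We have not determined whether the divergence condition of Theorem~\ref{thm.div} is also sufficient for an individual Leray--Hirsch bundle to have a lift.

\end{document}
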